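\documentclass[prl,preprint]{revtex4-1}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Comment on the order of finite size corrections to the radiation reaction force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

1. According to Letter \cite{GLR}, the corrections to the Lorentz-Dirac (LD) equation for a spherical body of radius $R$ start at order $R^2$ ``in any physical model''. Kazinski \cite{Kaz} refuted this by exhibiting the ``rigid'' term $\int d\tau\,a^2$, which respects all the symmetries and is of order $R$. Forg\'acs, Herpay and Kov\'acs \cite{FHK} obtained its coefficient for a shell from Nodvik's work \cite{Nodvik}. The Reply \cite{Reply} accepts the term, but observes that a shift of the world-line converts it into an induced dipole moment. These works do not determine which leading corrections can occur in a physical model, or how far they can be postponed by a choice of the internal structure. I shall settle both questions, at every order, for the part of the equation of motion that is linear in the applied field.

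I use Gaussian units with unit speed of light. To fix the world-line, let $X(t)$ be the trajectory of the point charge that has the same electric dipole field as the body. If $E(t)$ is a weak external field, taken at the center, the equation of motion with its leading correction reads
\begin{equation}\label{eom}
 m\ddot X=eE+\tfrac23e^2\big(X^{(3)}-cR^kX^{(k+3)}+\cdots\big),
\end{equation}
where $m>0$ is the observed mass. I call this a correction of order $R^k$. The number $c$ may depend on
\[
 b=R/r_0,\qquad r_0=2e^2/3m .
\]
Besides linear response, I assume only that the body is \emph{stable}, that is, obeys the inequality \eqref{stab} below. This inequality holds whenever the state of rest has the least energy for the given charge. Define the polynomials
\begin{equation}\label{P}
 P_0=1,\qquad P_1=b-1,\qquad P_{j+1}=b^2P_{j-1}-(2j+1)P_j .
\end{equation}
Up to sign, they are the reverse Bessel polynomials at $-b$. Each $P_{2n+1}$ has a single positive zero $b_n$, and $b_0=1$, $b_1\approx2.322$, $b_2\approx3.647$.

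\emph{Theorem. Let $e\neq0$, $m$ and $R$ be given, and let $N\geq1$.}

\emph{(i) For $k=2N-1$, a stable body with a prescribed $c$ (zero included) exists if and only if $P_0,\dots,P_{N-1}>0$, $P_N\geq0$ and}
\begin{equation}\label{main}
 (-1)^{N-1}c\leq\frac{P_{N+1}}{(2N-1)!!\,(2N+1)!!\,P_{N-1}},
\end{equation}
\emph{with equality required when $P_N=0$.}

\emph{(ii) For $k=2N-2$, a stable body with a prescribed $c\neq0$ exists if and only if $P_0,\dots,P_N>0$ and $(-1)^Nc>0$.}

\emph{(iii) There are no stable bodies with $b<1$. For $b\geq1$ the corrections of orders up to and including $R^{k_*}$ cannot all vanish, where}
\begin{equation}\label{kmax}
 k_*=4n-1\quad\text{for}\quad b_{n-1}<b<b_n,\qquad k_*=4n+1\quad\text{for}\quad b=b_n .
\end{equation}
\emph{For large $b$ one has $k_*=2b/\lambda+O(1)$, where $\lambda=0.6627\ldots$ is the Laplace limit.}

\emph{(iv) For every $b\geq1$ there is a stable body whose first correction is of order $R^{k_*}$. It can be chosen to be lossless, to couple minimally to the ordinary Maxwell field, and to scatter no multipole except the electric dipole.}

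Thus the order $R$ term is unavoidable exactly when $R=r_0$. All the terms up to $R^3$ can be cancelled exactly when $R\geq b_1r_0$. In general, the LD equation can be reproduced up to order about $3.02\,R/r_0$ and no further.

For $N=1$ the theorem concerns the couplings disputed in \cite{GLR,Kaz,FHK,Reply}. Add $\int d\tau\,(C\mathbf a^2+C_d\,\mathbf a\cdot\mathbf E+C_E\mathbf E^2)$ to the point particle action, with the vectors taken in the rest frame. Then
\begin{equation}\label{wilson}
 -\frac{e^2R}{3}\,c=C+\frac meC_d+\frac{m^2}{e^2}C_E\geq-\frac{e^2R}{3}+\frac{mR^2}{2}-\frac{m^2R^3}{4e^2},
\end{equation}
and for $R>r_0$ every value permitted by this inequality occurs.

The analyticity used below is van Kampen's causality condition \cite{vK}. After the reduction to a scalar wave, the two lowest necessary conditions, $b\geq1$ and \eqref{wilson}, become Wigner's bound \cite{Wigner} and its effective range form \cite{PC}, with scattering length $r_0$ and effective range $2cR$. For a shell, the condition $b\geq1$ is classical \cite{MS}. Bounds on Love numbers have recently been derived from analyticity and passivity \cite{Love}. The closest work is that of McLoughlin and Solon \cite{McS}, who use the surface impedance to bound all the dynamical Love numbers of a lossless gravitating body. The continued fraction in item 4 comes from the synthesis of delay lines \cite{Storch}, and item 6 relies on a theorem of Ameur \cite{Ameur}. To my knowledge, the all-order criteria (i) and (ii), the thresholds \eqref{kmax}, and their attainment by charged bodies are new.

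2. Let the body at rest be invariant under rotations and reflections, and let the vacuum Maxwell equations hold for $r>R$. Values at $r=R$ are understood as limits from outside. By symmetry, the electric dipole wave decouples from the other multipoles in the linear approximation. For polarization along $z$ it is given by the Hertz vector $\Phi\,\mathbf e_z$, where
\[
 \Phi=\psi/r,\qquad \psi=g(t+r)-h(t-r),
\]
\begin{equation}\label{fields}
 E_r=-\frac2r\Phi'\cos\theta,\qquad E_\theta=\Big(\ddot\Phi-\frac{\Phi'}r\Big)\sin\theta,\qquad B_\varphi=-\dot\Phi'\sin\theta .
\end{equation}
The external field is the regular solution $h=g$, whose value at the center is $E=-\frac43g^{(3)}$. The remainder is the retarded field of the dipole $eX=g-h$. I take $g$ smooth and compactly supported, with the body initially at rest, and assume that $g\mapsto h$ is linear and time invariant. No regularization enters these definitions.

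The Coulomb field is radial and does not contribute to the flux through the sphere $r=R$. To second order, the energy that has entered the sphere by the time $t$ is therefore $\frac23R^2\int_{-\infty}^t(\ddot\Phi-\Phi'/R)\dot\Phi'dt'$. Keep the state inside the sphere at that time, and replace the field outside by the static field with the same normal components. This gives admissible initial data with the same charge. The exterior energy of these data exceeds the Coulomb energy by $R\Phi'^2/3$, since the cross terms with the Coulomb field vanish at fixed charge. If the state of rest has the least energy, the sum of the two contributions is nonnegative:
\begin{equation}\label{stab}
 \frac23R^2\int_{-\infty}^t\ddot\Phi\,\dot\Phi'\,dt'
 =\frac23\int_{-\infty}^t\big[\ddot g^2(t'+R)-\ddot h^2(t'-R)\big]dt'-\frac{\dot\psi^2}{3R}\geq0 .
\end{equation}
A body is called stable if this holds for all $g$ and $t$.

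By \eqref{stab}, the map $\ddot g(t+R)\mapsto\ddot h(t-R)$ extends to a causal, time invariant contraction of $L^2$. Such a map multiplies Laplace transforms by a bounded analytic function \cite{FS}. Hence
\begin{equation}\label{schur}
 \hat h=S\hat g,\qquad \Sigma(s):=e^{-2Rs}S(s),\qquad |\Sigma(s)|\leq1\quad\text{for}\quad\operatorname{Re}s>0,
\end{equation}
where $\Sigma$ is analytic in this half-plane and real for $s>0$. Eliminating $g$ gives the exact linear equation of motion
\begin{equation}\label{exact}
 \tfrac23e^2s^2(\Gamma-s)\hat X=e\hat E,\qquad S=\frac{\Gamma+s}{\Gamma-s}.
\end{equation}
The mass is defined by $\Gamma(+0)=1/r_0$, and the LD equation corresponds to constant $\Gamma$. The precise meaning of \eqref{eom} is
\begin{equation}\label{Gamma}
 \Gamma(s)=1/r_0+cR^ks^{k+1}+o(s^{k+1}),\qquad s\to+0 .
\end{equation}
If the body is lossless and $S$ is analytic at zero, then $S(s)S(-s)=1$ and $\Gamma$ is even. For such bodies only odd $k$ occur. In particular, the fifth derivative found in \cite{GLR} is absent from the equation for $X$.

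For the effective action of item 1, the linearized equations are
\[
 (ms^2-2Cs^4)\hat x=(e+C_ds^2)\hat E_1,\qquad e\hat X=(e+C_ds^2)\hat x+2C_E\hat E_1,
\]
where $x$ is the world-line and $\hat E_1=\hat E+\frac23es^3\hat X$ is the regular part of the field. The term $\int d\tau\,\partial_\mu F^{\mu\nu}\dot x_\nu$ of \cite{Kaz} vanishes on this field. Eliminating $x$ and comparing with \eqref{exact} yields the equality in \eqref{wilson}. The inequality there is \eqref{main} with $N=1$, that is, $c\leq P_2/3=1-b+b^2/3$.

From now on $R=1$. A function is \emph{positive real} if it is analytic with nonnegative real part for $\operatorname{Re}s>0$ and is real for $s>0$. Such functions have the representation \cite{Cauer}
\begin{equation}\label{PR}
 f(s)=s\Big[A+\int_{[0,\infty)}\frac{d\nu(\omega)}{s^2+\omega^2}\Big],\qquad A\geq0,\quad d\nu\geq0 .
\end{equation}
I need three of their properties:
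(a) $f(s)/s$ does not increase for $s>0$;
(b) unless $f\equiv0$, $f$ is positive for $s>0$ and $1/f$ is positive real;
(c) if $sf(s)\to\nu_0$ as $s\to+0$, then $f-\nu_0/s$ is positive real.

Introduce the logarithmic derivative
\begin{equation}\label{L}
 L(s)=\frac{\hat\psi'}{\hat\psi}\Big|_{r=1}=s\,\frac{1+\Sigma}{1-\Sigma}=s\,\frac{\Gamma\cosh s-s\sinh s}{\Gamma\sinh s-s\cosh s}.
\end{equation}
By \eqref{schur}, the function $s/L=(1-1/b)s+o(s)$ is positive real. Properties (a) and (b) give $b\geq1$, with $\Sigma\equiv1$ if $b=1$. For $b>1$ we have $L_0:=L(+0)=b/(b-1)$.

3. There is no restriction on a stable body beyond \eqref{schur} and $\Gamma(+0)=b$. To see this, take a Born-rigid, nonrotating, uniformly charged unit sphere, and integrate the Maxwell Lagrangian over its exterior only. This action is Poincar\'e and gauge invariant. Its natural boundary conditions in the rest frame are $E_n=e$ and $\mathbf B_{\rm tan}=0$. For a small displacement $x$ they reduce, by \eqref{fields}, to $\Phi'(1)=-ex$.

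The tangential electric field on the displaced surface is then $\ddot\Phi\sin\theta$, and it exerts the force $-\frac23e\ddot\Phi(1)$. The normal stress is uniform. It acts only through the factor $1+\mathbf a\cdot\mathbf r$ in the proper time of a surface element, which gives the force $e^2\ddot x/6$. I include this in the mass $m_0$ of the sphere. Attach neutral isotropic oscillators with frequencies $\omega>0$ and masses $dm(\omega)$ to the center. Then $\mu(s)\hat x=-\frac23e\hat\Phi(1)$, so that
\begin{equation}\label{core}
 L-1=\frac{2e^2}{3\mu(s)},\qquad \mu(s)=m_0+\int\frac{\omega^2dm(\omega)}{s^2+\omega^2}.
\end{equation}
The left side of \eqref{stab} equals the work $-\frac23e\int\ddot\Phi\,\dot x\,dt$ done on this mechanical system. The body is therefore stable if $m_0\geq0$ and $dm\geq0$.

Now let $\Sigma$ satisfy \eqref{schur}, with $\Gamma(+0)=b$. If $b=1$, take $\mu=0$. If $b>1$, then $L_0>1$, and $(L-1)/s$ is positive real by (c). Its reciprocal is positive real and is $O(s)$ at zero. By \eqref{PR}, the function $\mu=2e^2/[3(L-1)]$ has the form \eqref{core} with $m_0\geq0$ and a finite measure $dm\geq0$. So every such $\Sigma$ belongs to a stable body.

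4. I now prove (i) and (ii). Divide the LD amplitude out of $\Sigma$ by setting
\begin{equation}\label{W}
 F=\frac{b-s}{b+s}\,\Sigma,\qquad W_0=\frac{1-F}{1+F}.
\end{equation}
By the Schwarz lemma, \eqref{schur} is equivalent to the statement that $F$ is analytic, $|F|\leq1$ and $F(b)=0$. In other words, $W_0$ is positive real and $W_0(b)=1$. For small $s$,
\[
 W_0=\tanh\big[s+\artanh(s/b)-\artanh(s/\Gamma)\big],
\]
so \eqref{Gamma} is equivalent to
\begin{equation}\label{W0}
 W_0=\tanh s+cb^{-2}s^{k+2}+o(s^{k+2}).
\end{equation}
By item 3, it remains to decide when such a $W_0$ exists.

Define
\begin{equation}\label{rec}
 W_{j+1}=\frac1{W_j}-\frac{2j+1}{s}.
\end{equation}
Started from $w_0=\tanh s$, this recursion gives the ratios of modified Bessel functions
\[
 w_j=I_{j+1/2}(s)/I_{j-1/2}(s)=s/(2j+1)+O(s^3).
\]
Moreover,
\begin{equation}\label{diff}
 W_{j+1}-w_{j+1}=-\frac{W_j-w_j}{W_jw_j}.
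\end{equation}
Let $k=2N-1$ or $k=2N-2$. Then $k+2-2j\geq2$ for $j<N$, and induction from \eqref{W0} gives
\begin{equation}\label{Wj}
 W_j=w_j+(-1)^j[(2j-1)!!]^2cb^{-2}s^{k+2-2j}+o(s^{k+2-2j}),\qquad 0\leq j\leq N .
\end{equation}
In particular, $s/W_j\to2j+1$ for $j<N$. By (b) and (c), all of $W_0,\dots,W_N$ are positive real, and only $W_N$ can vanish identically. At $s=b$, comparison of \eqref{rec} with \eqref{P} turns the condition $W_0(b)=1$ into
\begin{equation}\label{Wb}
 W_j(b)=\frac{P_j}{bP_{j-1}},\qquad1\leq j\leq N .
\end{equation}
Hence $P_0,\dots,P_{N-1}>0$ and $P_N\geq0$. Also, $P_N=0$ holds exactly when $W_N\equiv0$.

Conversely, suppose that these signs hold and that a positive real $W_N$ satisfies \eqref{Wj} and \eqref{Wb} for $j=N$. Run \eqref{rec} backwards. Since $W_N$ is bounded as $s\to+0$, this produces positive real functions $W_j=s/(2j+1)+o(s)$ for $j<N$. Then \eqref{diff} gives \eqref{W0}, and \eqref{P} gives $W_0(b)=1$. Only the existence of $W_N$ is thus in question.

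For $k=2N-1$, condition \eqref{Wj} says that
\[
 W_N/s\to\gamma:=\frac1{2N+1}+(-1)^N[(2N-1)!!]^2\frac c{b^2}.
\]
Property (a) requires $\gamma\geq W_N(b)/b=P_N/(b^2P_{N-1})$, and $\gamma=0$ is necessary if $P_N=0$. By \eqref{P}, this is \eqref{main} with its equality clause. When it holds, the function $W_N=\gamma s/(1+\beta s^2)$ satisfies \eqref{Wb} for a suitable $\beta\geq0$. This proves (i).

For $k=2N-2$, condition \eqref{Wj} says that
\[
 W_N\to\gamma':=(-1)^N[(2N-1)!!]^2c/b^2\neq0 .
\]
Thus $\gamma'>0$ and $P_N>0$ are necessary. They are also sufficient, because one of the functions $\gamma'+\beta s$ and $\gamma'/(1+\beta s)$, with $\beta\geq0$, takes any prescribed positive value at $s=b$. This proves (ii).

5. Statement (iii) follows from classical properties of the Bessel polynomials \cite{Grosswald}, which I derive for completeness. For any $H$, the sequence
\begin{equation}\label{y}
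 y_j(s,H)=\pi I_{j+1/2}(s)+(-1)^jHK_{j+1/2}(s)
\end{equation}
obeys $y_{j-1}-y_{j+1}=(2j+1)y_j/s$. Checking $j=0,1$, we find
\[
 P_j=(2/\pi)^{1/2}\,b^{j+1/2}e^{-b}\,y_j(b,1).
\]
So $P_{2n}>0$, while $P_{2n+1}$ has the sign of $\pi I_\nu(b)/K_\nu(b)-1$ with $\nu=2n+3/2$. The ratio $I_\nu/K_\nu$ increases from zero to infinity. Therefore $P_{2n+1}$ has a single positive zero $b_n$, is negative below it, and is positive above it. At $b=b_n$ the recursion \eqref{P} gives $P_{2n+3}<0$, whence $b_{n+1}>b_n$.

If $b_{n-1}<b<b_n$, the right side of \eqref{main} is negative for $N=2n$. If $b=b_n$, the equality clause for $N=2n+1$ forces $c=b^2/[(4n+1)!!\,(4n+3)!!]$. In both cases $c=0$ is excluded at order $k_*$, so $\Gamma-b=o(s^{k_*+1})$ is impossible.

Finally, the uniform expansions of the Bessel functions \cite{DLMF} give
\[
 \frac{\pi I_\nu(\nu z)}{K_\nu(\nu z)}=e^{2\nu\eta(z)}\big[1+O(1/\nu)\big],\qquad
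 \eta(z)=\sqrt{1+z^2}+\ln\frac z{1+\sqrt{1+z^2}}.
\]
The function $\eta$ has a positive derivative, and its zero is the Laplace limit $\lambda$. Hence $b_n=\lambda(2n+3/2)+O(1/n)$, which completes the proof of (iii).

6. The sphere of item 3 expels the field, and so it scatters all multipoles. To prove (iv), I use the Maxwell action in the whole space. Take a Born-rigid, nonrotating charge distribution $\rho(r)$, possibly with a surface part. Let it carry finitely many Fermi-Walker transported vectors $\boldsymbol\xi_j$, which produce the rest frame polarization $\sum_j\rho_j(r)\boldsymbol\xi_j$. The profiles $\rho_j$ are bounded and vanish for $r>1$. All the variables are polar vectors, so only the electric dipole wave is scattered.

The covariant mechanical Lagrangian may contain the terms $1$, $\mathbf a\cdot\boldsymbol\xi_j$, $\dot{\boldsymbol\xi}_i\cdot\dot{\boldsymbol\xi}_j$ and $\boldsymbol\xi_i\cdot\boldsymbol\xi_j$ with arbitrary constant coefficients. In the quadratic action in the Coulomb gauge, the instantaneous interaction and its relativistic corrections only shift these coefficients. Choose them so that, in normal coordinates, the resulting Lagrangian is
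\[
 \tfrac12\dot q_0^2+\tfrac12\sum_{j\geq1}(\mu_j\dot q_j^2-q_j^2),\qquad\mu_j\geq0 .
\]
I call such a body \emph{transparent}. Its first order polarization is $\sum_{j\geq0}\varrho_j(r)q_j$. The coordinate $q_0$ is a multiple of the displacement plus a combination of the $\xi_j$. Thus $\varrho_0$ is proportional to $\rho$, and each other $\varrho_j$ can be any bounded profile plus any multiple of $\varrho_0$.

The Hertz potential obeys $\ddot\Phi-\Delta\Phi=4\pi\sum_j\varrho_jq_j$. The spherical mean of the transverse electric field is $-\frac23\ddot\Phi$, so the force on $q_j$ is $-\frac23\int\varrho_j\ddot\Phi\,d^3r$. It follows that the left side of \eqref{stab} equals the mechanical energy plus $\frac13\int_0^1(\ddot\Phi^2+\dot\Phi'^2)r^2dr$. The body is therefore stable. Eliminating the $q_j$ and writing the radial equation in variational form, we get for $s\geq0$
\begin{equation}\label{var}
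 L(s)=\min_{\psi(0)=0,\ \psi(1)=1}\big\{Q_0[\psi]+s^2M_0[\psi]+V_s[\psi]\big\},
\end{equation}
where $Q_0[\psi]=\int_0^1\psi'^2dr$, $M_0[\psi]=\int_0^1\psi^2dr$, and
\begin{equation}\label{V}
 V_s[\psi]=\sigma_0(\psi)^2+\sum_{j\geq1}\frac{s^2\sigma_j(\psi)^2}{1+\mu_js^2},\qquad
 \sigma_j(\psi)=\sqrt{\tfrac23}\int\varrho_j\frac\psi r\,d^3r .
\end{equation}
Dropping $V_s$ shows that $L\geq s\coth s$. The following converse holds.

\emph{Lemma. Let
\begin{equation}\label{foster}
 L(s)=L_0+\alpha_0s^2+\sum_{j=1}^d\frac{\alpha_js^2}{s^2+\omega_j^2}
\end{equation}
have positive constants and satisfy $L(s)>s\coth s$ for all $s\geq0$. Then $L$ belongs to a transparent body.}

Indeed, $L(s)$ is the minimum of $Q[v]+s^2M[v]$ over $v\in\mathbb R^{d+1}$ with $v_0=1$, where
\[
 Q[v]=L_0v_0^2+\sum_{j\geq1}\alpha_j(v_0-v_j)^2,\qquad M[v]=\alpha_0v_0^2+\sum_{j\geq1}\alpha_jv_j^2/\omega_j^2 .
\]
Odd polynomials with $\psi(1)=1$ and $\psi'(1)=0$ are dense, in the norm $Q_0^{1/2}$, among the trial functions in \eqref{var}. So for each $s\in[0,\infty]$ one of them makes the ratio $(Q_0[\psi]+s^2M_0[\psi])/L(s)$ less than one. At $s=\infty$ this uses $\alpha_0>0$. By compactness, finitely many such polynomials suffice. If $\mathcal P$ is their span, there is a $\kappa<1$ such that
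\begin{equation}\label{K}
 \min_{\psi\in\mathcal P,\ \psi(1)=1}(Q_0+s^2M_0)[\psi]\leq\min_{v_0=1}\kappa(Q+s^2M)[v]\quad\text{for all }s>0 .
\end{equation}

For a finite dimensional real space with two Euclidean norms, put
\[
 \mathcal K(t,l)=\min_{l=l_0+l_1}\big(\|l_0\|_0^2+t\|l_1\|_1^2\big).
\]
Ameur's theorem \cite{Ameur} states the following. If $l$ and $l'$ belong to two such spaces and $\mathcal K(t,l')\leq\mathcal K(t,l)$ for all $t>0$, then some linear map takes $l$ to $l'$ and is contractive in both norms. Apply it to the duals of $(\mathcal P;Q_0,M_0)$ and $(\mathbb R^{d+1};\kappa Q,\kappa M)$, with $l(\psi)=\psi(1)$ and $l'(v)=v_0$. The hypothesis holds because the two sides of \eqref{K} are $1/\mathcal K(s^{-2},l)$ and $1/\mathcal K(s^{-2},l')$. The adjoint map $T:\mathbb R^{d+1}\to\mathcal P$ satisfies $(Tv)(1)=v_0$. Since $\kappa<1$, the forms
\[
 Q_1[v]=Q[v]-Q_0[Tv],\qquad M_1[v]=M[v]-M_0[Tv]
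\]
are positive definite.

For any $\psi$ with $\psi(0)=0$ and any $u\in\mathbb R^{d+1}$, define $v,w\in\mathbb R^{d+1}$ by requiring that, for all $v'$,
\begin{equation}\label{vw}
 Q(v,v')=Q_0(\psi,Tv')+Q_1(u,v'),\qquad M(v,v')=M_0(\psi,Tv')+M_1(w,v').
\end{equation}
Parentheses denote the associated bilinear forms. Expanding the squares gives
\begin{equation}\label{squares}
\begin{split}
 Q_0[\psi]+Q_1[u]&=Q[v]+Q_0[\psi-Tv]+Q_1[u-v],\\
 M_0[\psi]+M_1[w]&=M[v]+M_0[\psi-Tv]+M_1[w-v].
\end{split}
\end{equation}
Let $V_s[\psi]$ be the minimum of $Q_1[u]+s^2M_1[w]$ over those $u$ for which $v_0=\psi(1)$. By \eqref{squares}, the right side of \eqref{var} is then at least the function \eqref{foster}. Equality is reached at $\psi=Tv$, $u=w=v$, where $v$ is the minimizer of $Q+s^2M$.

It remains to bring this $V_s$ to the form \eqref{V}. In suitable $Q_1$-orthonormal coordinates, the constraint $v_0=\psi(1)$ sets one component of $u$ equal to a linear functional $\sigma_0(\psi)$ and leaves the other components $u_\perp$ free. In $M_1$-orthonormal coordinates, $w=\mathsf A\psi-\mathsf Bu_\perp$ for some linear maps $\mathsf A$ and $\mathsf B$. Minimizing over $u_\perp$ gives
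\[
 V_s[\psi]=\sigma_0(\psi)^2+s^2(\mathsf A\psi)^{\mathsf T}(1+s^2\mathsf B\mathsf B^{\mathsf T})^{-1}\mathsf A\psi ,
\]
which becomes \eqref{V} when $\mathsf B\mathsf B^{\mathsf T}$ is diagonalized.

For $\phi\in\mathcal P$ we have $Q_0(\psi,\phi)=-\int_0^1\psi\phi''dr$. Hence every $\varrho_j$ is an even polynomial plus a surface term. The surface term of $\varrho_0$ comes from $\psi(1)$ in the constraint and is nonzero. Each $\varrho_j$ is therefore a bounded profile plus a multiple of $\varrho_0$, as required. Finally, $\int\varrho_0\,d^3r\neq0$, since otherwise the trial function $\psi=r$ would give $L(0)\leq1$. We can thus normalize $\rho\propto\varrho_0$ to the charge $e$. The lemma is proved.

7. I now prove (iv). For $b=1$, take the ordinary shell with $m_0=0$, without expelling the field. Its equation of motion is $\ddot\Phi(1)=0$. So $\Sigma=1$ and $\Gamma=s\coth s$, and the first correction is of order $R$.

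Let $b_{n-1}<b\leq b_n$ with $n\geq1$. In item 4 take
\[
 N=2n,\qquad W_N=\gamma s,\qquad\gamma=\frac{P_N}{b^2P_{N-1}}.
\]
Here $\gamma\geq1/(2N+1)$, because $P_{N+1}\leq0$. All the $W_j$ are odd rational functions. Consequently $\Sigma$ is rational, $\Sigma(s)\Sigma(-s)=1$, and $\Gamma$ is even and analytic at zero. This choice saturates \eqref{main}, so the first correction is of order $R^{4n-1}$ if $b<b_n$. If $b=b_n$, that correction vanishes, and by (iii) the first one is of order $R^{4n+1}$.

Since $N$ is even, \eqref{rec} gives $W_0(\infty)=\infty$, that is, $\Sigma(\infty)=1$. Thus $L/s$ is an odd rational positive real function with poles at zero and infinity. By \eqref{PR}, $L$ has the form \eqref{foster}. We know that $L_0>1$. For $s>0$, the inequality $L>s\coth s$ is equivalent to $S>1$ by \eqref{L}, and this is all that remains to be checked.

The recursion \eqref{rec} is solved by $W_j=y_j/y_{j-1}$, with $y_j$ from \eqref{y}. The condition $W_N=\gamma s$ fixes $H=H(s)$:
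\[
 \frac{H(s)}s=\pi\,\frac{\big(\gamma-\frac1{2N+1}\big)I_{N-1/2}(s)+\frac1{2N+1}I_{N+3/2}(s)}{K_{N+1/2}(s)+\gamma sK_{N-1/2}(s)} .
\]
The numerator is positive and has a positive derivative. The denominator is positive and decreases, because $s^\nu K_\nu(s)$ decreases and $N-1/2>1$. Hence $G(s)=(b+s)H(s)/s$ has a positive derivative. On the other hand,
\[
 W_0=\frac{2\sinh s+He^{-s}}{2\cosh s-He^{-s}},\qquad F=e^{-2s}(1-H).
\]
From $F(b)=0$ we get $H(b)=1$ and $G(b)=2$. Then \eqref{W} gives
\[
 S-1=(1-H)\frac{b+s}{b-s}-1=s\,\frac{G(s)-G(b)}{s-b}>0 .
\]
The lemma applies, and the theorem is proved.

8. The lemma also gives the sharp bound on the order $R$ term among transparent bodies. Let $b>1$ and $L=L_0+L_1s^2+o(s^2)$. Expansion of \eqref{L} yields $c=1-b+b^2/3-(b-1)^2L_1$. Properties (a) and (c) imply $L\leq L_0+L_1s^2$ for $s>0$, while $L\geq s\coth s$. Therefore
\begin{equation}\label{transp}
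 c\leq1-b+\frac{b^2}3-(b-1)^2\sup_{s>0}\frac{s\coth s-b/(b-1)}{s^2}.
\end{equation}
Every value of $c$ below this bound occurs, by the lemma applied to $L=L_0+L_1s^2$. As a check, the ordinary shell has $L=s\coth s+1/(b-1)$, so that $L_1=1/3$ and $c=(2-b)/3$. The same value follows from \eqref{wilson} with $C=-2e^2R/9$ from \cite{FHK}, $C_d=eR^2/6$ from \cite{GLR}, and $C_E=0$.

The necessary conditions in the theorem do not depend on any model of the interior. They also constrain the full nonlinear motion, since it must have an admissible linearization. The existence statements concern the linear response only. They use Born rigidity, as do \cite{Nodvik,FHK}, and the charge densities of item 6 may change sign. Further requirements on the material, such as a finite speed of sound, could narrow the allowed set of corrections but could not enlarge it.

\end{document}
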